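\documentclass[12pt,aps,amsmath,pra]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Optimal finite-sample convergence rates for Bohmian trajectory ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine how accurately $N$ Bohmian trajectories can reproduce the Born distribution of a coordinate throughout a time interval. The error is the Kolmogorov distance, maximized over time. The only dynamical input is a bound $\cA\ge1$ on the time integral of the root-mean-square kinetic energy, in units of $\hbar/2$. Independent sampling has error $O(\sqrt{\log(e\cA)/N})$, and its error at a single time has the same law for regular and chaotic flows. We prove that every system admits $N$ equally weighted trajectories with error $O(\cA^{1/4}N^{-3/4})$ for $\cA\le N$, and $O(\sqrt{\log(e\cA/N)/N})$ for $\cA\ge N$. The constants do not depend on the dimension, the nodes or the Lyapunov exponents. All three rates are sharp, the last two even if arbitrary weights are allowed. For states with Gaussian tails, sample means and variances obey the same bounds up to logarithms. For the ground state of a spin-1/2 oscillator, the best ensemble has error $1/(2N)$ with the convective current and error of order $N^{-3/4}$ with the Pauli current. The choice of current can therefore change the optimal convergence exponent.
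\end{abstract}

\maketitle

\section{Introduction}
Quantum mechanics predicts probability distributions, and the Born rule identifies the distribution of positions with $|\psi|^2$. Bohmian mechanics obtains this distribution from particles that move along the probability current \cite{Bohm,Holland}. If the initial configuration is distributed as $|\psi(\cdot,0)|^2$, the configuration at time $t$ is distributed as $|\psi(\cdot,t)|^2$. This property, equivariance, accounts for the agreement between the two descriptions \cite{DGZ}.

A calculation follows only finitely many trajectories, and it uses the same ones at all times. Cui and Cao \cite{CuiCao} studied the resulting error numerically, with a few hundred trajectories. They found good agreement with the Born moments for several regular flows. They reported visible deviations for a chaotic oscillator state with a nodal plane, and differences between the convective and Pauli currents. They asked how large the ensemble must be and how it should be sampled, and they left rigorous convergence rates to future work. Ensemble averages were also compared numerically with quantum expectation values in Ref.~\cite{Tzemos}.

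In one dimension the answer is known. Bohmian trajectories are quantiles of $|\psi|^2$ \cite{Brandt,Coffey}, so evenly placed quantiles stay evenly placed and give an error $1/(2N)$ forever. In higher dimensions particles overtake each other, and an even arrangement need not survive. Quasi-Monte Carlo bounds (see Ref.~\cite{LasserLubich} for their use in quantum dynamics) involve derivatives of the integrand. Here these are derivatives of the flow, which can diverge at nodes and grow exponentially under chaos.

The closest mathematical results come from discrepancy theory. Half-planes are sampled by $N$ well-placed points with an optimal error of order $N^{-3/4}$ \cite{Beck,Alexander,Matousek}. Moving points have been treated when their paths are polynomials of bounded degree \cite{DeCarufel}. These results rest on a combinatorial restriction on the paths, which is not available for general Bohmian flows.

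We show that a bound on the kinetic energy can replace that restriction, and we find the optimal worst-case error up to absolute constants (Theorem~\ref{thm:opt}). An accuracy $\epsilon$ is reached with $O(\cA^{1/3}\epsilon^{-4/3})$ trajectories whenever $\cA\le\epsilon^{-2}$, whereas independent sampling needs at least of order $\epsilon^{-2}$. We know of no earlier bound below the Monte Carlo rate for general Bohmian flows. The proof uses the signing theorem with which Guo, Fang and Lu recently settled the Koml\'os conjecture \cite{GFL}; see also Ref.~\cite{KL}.

We also consider spin. The convective and Pauli currents transport the same density along different paths \cite{Colijn,HollandPhil}. We prove that they can have different optimal convergence exponents in the same state (Theorem~\ref{thm:spin}).

Section~II fixes the guidance laws and assumptions. Section~III defines the sampling error and proves the one physical estimate that we need. The results are stated in Sec.~IV and discussed in Sec.~V, and Sec.~VI concludes. The appendices contain the remaining proofs. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

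\section{Bohmian mechanics and particle trajectories}
We consider any finite number of nonrelativistic particles, with a normalized wavefunction $\Psi$ and density $\rho=|\Psi|^2$. We write the configuration as $\mathbf q=(x,\mathbf y)$. Here $x\in\mathbb R$ is one Cartesian coordinate of a particle of mass $M$, and $\mathbf y$ collects all other coordinates, which may be confined by hard walls. Let $\Pi_k$, $k=x,y,z$, be the components of the kinetic momentum of that particle. Without a vector potential, $\Pi_k=-i\hbar\partial_k$.

\subsection{Spinless particles}
The guidance equation is $\dot{\mathbf q}=\mathbf v=\mathbf j/\rho$, where the $x$-component of the convective current is
\begin{equation}
j_x=\frac1M\operatorname{Re}\big(\Psi^\dagger\Pi_x\Psi\big).
\label{eq:conv}
\end{equation}
Denote by $X_t$ the $x$-coordinate of the trajectory. The marginal density, current and distribution function are
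\begin{equation}
\varrho(a,t)=\int\rho(a,\mathbf y,t)\,d\mathbf y,\quad
J(a,t)=\int j_x(a,\mathbf y,t)\,d\mathbf y,\quad
F_t(a)=\int_{-\infty}^a\varrho(x,t)\,dx .
\end{equation}
We make two standing assumptions on a time interval $[0,T]$.
\begin{enumerate}
\item[(i)] Almost every initial configuration has an absolutely continuous trajectory on $[0,T]$, and equivariance holds.
\item[(ii)] The functions $\varrho$ and $J$ are continuous in $(a,t)$, and $\partial_tF_t=-J$.
\end{enumerate}
Sufficient conditions for (i) are given in Refs.~\cite{Berndl,TT}. Assumption (ii) is the integrated continuity equation. Both hold, for instance, for finite superpositions of oscillator eigenstates, with or without nodes. The symbols $\Prob$ and $\E$ refer to a Born-distributed initial configuration.

\subsection{Particles with spin 1/2}
For a spinor one may use Eq.~\eqref{eq:conv} or the Pauli current
\begin{equation}
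\mathbf j_{\rm Pauli}=\mathbf j_{\rm conv}+\frac{\hbar}{2M}\nabla\times\big(\Psi^\dagger\boldsymbol\sigma\Psi\big).
\label{eq:pauli}
\end{equation}
The added term has zero divergence, so both currents transport $\rho$. Our general results apply to either one under (i) and (ii).

\section{The sampling uncertainty}
An \emph{ensemble} consists of $N$ trajectories $X^1,\dots,X^N$ and constant real weights $w_n$ with sum one. The weights equal $1/N$ unless stated otherwise. Its error is
\begin{equation}
\cD=\sup_{0\le t\le T}\ \sup_{a\in\mathbb R}\ \Big|\sum_{n=1}^Nw_n\one\{X^n_t\le a\}-F_t(a)\Big| .
\label{eq:D}
\end{equation}
Thus $2\cD$ bounds the error in every bin of every histogram of $x$, at all times.

Define the rate
\begin{equation}
\lambda(t)=\frac1{M\hbar}\times
\begin{cases}
\|\Pi_x^2\Psi_t\|&\text{(convective current)},\\
3\max_{j,k}\|\Pi_j\Pi_k\Psi_t\|&\text{(Pauli current)}.
\end{cases}
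\label{eq:lambda}
\end{equation}
In the first case $\hbar\lambda/2$ is the root-mean-square value of the kinetic energy $\Pi_x^2/2M$. We say that the system has \emph{action at most} $\cA$ if
\begin{equation}
\int_0^T\lambda(t)\,dt\le\cA ,
\end{equation}
and we always take $\cA\ge1$. This dimensionless number is computed from the wavefunction alone.

It is useful to follow the \emph{rank} $U_t=F_t(X_t)$ of a particle in the Born distribution. By equivariance, $U_t$ is uniform on $[0,1]$ at each time. The action limits how fast ranks can change, at every level of the distribution.

\begin{lemma}\label{lem:rank}
For almost every $t$ and every measurable $\varphi\ge0$,
\begin{equation}
\E\big[\dot U_t^2\,\varphi(U_t)\big]\le\lambda(t)^2\int_0^1\varphi(u)\,du .
\label{eq:rank}
\end{equation}
\end{lemma}
\begin{proof}
By (ii), $\dot U=\varrho v_x-J$, evaluated on the trajectory. Equivariance gives
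\[
\E\big[\dot U^2\varphi(U)\big]=\int\varphi(F(a))\,\varrho(a)\Big[\varrho(a)\!\int\!\rho v_x^2\,d\mathbf y-J(a)^2\Big]da .
\]
Since $\int\varphi(F)\varrho\,da=\int_0^1\varphi$, it suffices to bound the bracket by $\lambda^2$.

For a spinor-valued function $g$, put $m(a)=\int|g(a,\mathbf y)|^2d\mathbf y$. The vector potential drops out of $m'=(2/\hbar)\operatorname{Re}\int g^\dagger i\Pi_xg\,d\mathbf y$. Hence
\begin{equation}
\sup_am(a)\le\tfrac12\int|m'|\,da\le\|g\|\,\|\Pi_xg\|/\hbar .
\label{eq:trace}
\end{equation}
For the convective current, $\rho v_x^2\le|\Pi_x\Psi|^2/M^2$. Applying Eq.~\eqref{eq:trace} to $\Psi$ and to $\Pi_x\Psi$ bounds the bracket by $\|\Pi_x\Psi\|^2\|\Pi_x^2\Psi\|/(M\hbar)^2$. This is at most $\lambda^2$, because $\|\Pi_x\Psi\|^2\le\|\Pi_x^2\Psi\|$.

For the Pauli current, $|j_x|\le|\Psi|\sum_k|\Pi_k\Psi|/M$, so $\rho v_x^2\le3\sum_k|\Pi_k\Psi|^2/M^2$. The same steps bound the bracket by $9\max_{j,k}\|\Pi_j\Pi_k\Psi\|^2/(M\hbar)^2$.
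\end{proof}

The singularity of $\mathbf v$ at nodes is absorbed by the factor $\rho$, and no derivative of the flow has appeared. Let $h$ be continuous and piecewise linear, and let $\osc_I$ denote the maximum minus the minimum over a time interval $I$. Since $\osc_Ih(U)\le\int_I|h'(U_t)\dot U_t|\,dt$, Minkowski's inequality and Lemma~\ref{lem:rank} give
\begin{equation}
\E\big[(\osc_Ih(U))^2\big]\le\Big(\int_I\lambda\,dt\Big)^2\int_0^1h'(u)^2\,du .
\label{eq:osc}
\end{equation}
Our upper bounds on $\cD$ use only this inequality and the uniformity of $U_t$.

\section{Statistics in ensembles of trajectories}
\subsection{Independent sampling}
Suppose that the initial configurations are drawn independently from $\rho(\cdot,0)$. Each evolves separately, so at time $t$ they are independent draws from $\rho(\cdot,t)$. The law of any statistic of the positions at one time therefore depends only on $\rho(\cdot,t)$ and $N$. In particular, the sample mean has variance $(\Delta x_t)^2/N$. This elementary consequence of equivariance shows that neither chaos, nor nodal barriers, nor the current can amplify the error at a fixed time. The dynamics matters only when several times are considered together.

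\begin{theorem}\label{thm:iid}
For every system of action at most $\cA$, independent sampling gives
\begin{equation}
\E\,\cD\le C\min\Big\{1,\sqrt{\log(e\cA)/N}\Big\}.
\end{equation}
For each $\cA\ge1$ there is a system of action at most $\cA$ for which the reverse inequality holds for all $N$, with $c$ in place of $C$.
\end{theorem}
The two halves are proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

\subsection{Optimal ensembles}
Our main result identifies what the best choice of initial positions achieves. Define
\begin{equation}
R(N,\cA)=
\begin{cases}
\cA^{1/4}N^{-3/4},&1\le\cA\le N,\\[2pt]
\min\big\{1,\sqrt{\log(e\cA/N)/N}\big\},&\cA\ge N .
\end{cases}
\label{eq:R}
\end{equation}

\begin{theorem}\label{thm:opt}
Let $N\ge1$ and $\cA\ge1$.

(a) Every system of action at most $\cA$ has an ensemble of $N$ equally weighted trajectories with
\begin{equation}
\cD\le C\,R(N,\cA).
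\end{equation}
The initial configurations can be taken from any prescribed nonempty set $G$ of trajectories with $\Prob(G)\ge1-1/N$.

(b) There is a system of action at most $\cA$, consisting of one spinless particle in the plane with a scalar potential and hard walls, for which every ensemble of $N$ trajectories with arbitrary real weights has
\begin{equation}
\cD\ge c\,R(N,\cA).
\end{equation}
\end{theorem}

Part (a) is proved in Appendices~\ref{app:select} and~\ref{app:upper}, and part (b) in Appendix~\ref{app:lower}.

The exponent has a simple heuristic explanation. Divide the ranks into bands of width $\delta$. By Lemma~\ref{lem:rank}, the population of each band is renewed about $\cA/\delta$ times, so keeping all bands balanced imposes about $\cA/\delta^2$ conditions. With $N$ trajectories one can hope to meet them down to $\delta=\sqrt{\cA/N}$. A band of this width holds $N\delta$ points, and their remaining fluctuation is $\sqrt{N\delta}/N=\cA^{1/4}N^{-3/4}$.

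\subsection{Means and variances}
\begin{corollary}\label{cor:mom}
Suppose that the action is at most $\cA$ and that $\Prob(|X_t|>r)\le2e^{-r^2/\ell^2}$ for all $r>0$ and $t\le T$. Put
\[
W=\frac1\ell\int_0^T(\E\dot X_t^2)^{1/2}dt,\qquad\Lambda=\log[2N(1+W)].
\]
The ensemble in Theorem~\ref{thm:opt}(a) can be chosen so that, for all $t\le T$, its mean and variance differ from the Born values by at most $C\ell\Lambda^{1/2}R(N,\cA)$ and $C\ell^2\Lambda R(N,\cA)$, respectively.
\end{corollary}
\begin{proof}
Set $\epsilon=[N(1+W)]^{-2}$, $r_0=\ell\sqrt{\log(2/\epsilon)}$ and $r=r_0+\ell\le C\ell\Lambda^{1/2}$. Let $G$ be the set of trajectories that stay in $[-r,r]$. A trajectory outside $G$ either starts in the region $|x|>r_0$ or travels a distance $\ell$ within it. By the Markov and Cauchy--Schwarz inequalities, $\Prob(G^c)\le\epsilon+W\sqrt\epsilon\le1/N$.

Choose the ensemble in $G$. For $p=1,2$, integration by parts bounds the error in the $p$th moment by
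\[
2r^p\cD+\E\big[|X_t|^p\one\{|X_t|>r\}\big]\le2r^p\cD+C\ell^p/N .
\]
Both the sample mean and the Born mean are at most $Cr$ in modulus, so the variance bound follows.
\end{proof}

As an example, take the state of the three-dimensional oscillator that gave visible deviations in Ref.~\cite{CuiCao},
\begin{equation}
\psi=\tfrac1{\sqrt3}\big(\phi_{1,1,1}+e^{i\pi/3}\phi_{3,0,0}+e^{i\pi/7}\phi_{1,2,0}\big).
\end{equation}
Its flow has been found numerically to be chaotic \cite{Cesa}. The three terms have different $(n_y,n_z)$, so they do not interfere in moments of $x$ or $p_x$. In oscillator units,
\[
\langle x\rangle=0,\qquad\langle x^2\rangle=\tfrac{13}6,\qquad
\langle p_x^4\rangle=\tfrac13\big(\tfrac{15}4+\tfrac{75}4+\tfrac{15}4\big)=\tfrac{35}4 .
\]
With 250 independent trajectories, the sample mean has standard deviation $\sqrt{13/1500}\approx0.093$ at every time, exactly as for a regular flow with the same density. The action is less than $3\omega T$. Hence, for $1\le3\omega T\le N$, a suitable ensemble reproduces the distribution of $x$ with error $O((\omega T)^{1/4}N^{-3/4})$. It reproduces the mean and variance with the same error up to a logarithm.

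\subsection{Dynamics with spin}
Consider the ground state of the isotropic three-dimensional oscillator with spin along $+z$, so that $\rho\propto\exp(-M\omega|\mathbf x|^2/\hbar)$. The convective current vanishes and the particles are at rest. Equation~\eqref{eq:pauli} instead gives $\mathbf v=\omega(-y,x,0)$. This is a rigid rotation, familiar from the harmonic waveguide \cite{Das}, with
\begin{equation}
X_t=x_0\cos\omega t-y_0\sin\omega t .
\label{eq:rot}
\end{equation}

\begin{theorem}\label{thm:spin}
For this state and any $T\ge\pi/\omega$, the infimum of $\cD$ over ensembles of $N$ trajectories satisfies
\begin{equation}
\inf\cD=\frac1{2N}\quad\text{(convective)},\qquad
cN^{-3/4}\le\inf\cD\le CN^{-3/4}\quad\text{(Pauli)}.
\end{equation}
This holds both for equal weights and for arbitrary weights.
\end{theorem}

For the convective current, place the particles at the quantiles $(n-\frac12)/N$. No ensemble does better, since a step function that goes from 0 to 1 in $N$ jumps has a jump of at least $1/N$, while $F_t$ is continuous. For the Pauli current the motion is periodic, and the action over one period is $3\sqrt3\,\pi$. The upper bound therefore follows from Theorem~\ref{thm:opt}(a). The lower bound is proved in Appendix~\ref{app:spin}. It arises because Eq.~\eqref{eq:rot} tests the initial points against every half-plane.

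\section{Discussion}
These results change the interpretation of finite-sample deviations. Reference~\cite{CuiCao} attributes them partly to the amplification of initial imbalances by chaotic stretching. Under independent sampling, no such amplification occurs at a fixed time. The flow determines how errors at different times are correlated; a nodal barrier, for example, preserves an initial imbalance between its two sides. By Theorem~\ref{thm:iid}, the worst-case cost of watching a whole interval is a factor $\sqrt{\log(e\cA)}$.

For selected ensembles, an instability argument might suggest that any advantage disappears after a time proportional to $\log N$. Theorem~\ref{thm:opt} shows that it lasts until the action is comparable to $N$. When $\lambda$ is bounded, this guarantees an advantage for a time proportional to $N$, whatever the Lyapunov exponents. Part (b) shows that no longer time can be guaranteed. The flow used there is not chaotic, and neither is the flow in Theorem~\ref{thm:spin}. Ordinary overtaking is enough to exclude the one-dimensional rate $1/N$.

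There are several limitations. Theorem~\ref{thm:opt}(a) is an existence theorem with large constants. Its proof thins a much larger sample using the whole paths, so it bounds the size of a faithful ensemble and not the cost of finding one. The system in part (b) depends on $N$ and $\cA$, although Theorem~\ref{thm:spin} shows that one fixed smooth state already forces the exponent $3/4$. Finally, sharpness is proved for the distribution of a coordinate. We do not claim that Corollary~\ref{cor:mom} is optimal for moments.

\section{Conclusion}
The best worst-case error of $N$ Bohmian trajectories, uniformly in time, has the exact order given in Eq.~\eqref{eq:R}. It depends on the dynamics only through the kinetic action and holds for any number of particles. It beats independent sampling by a factor of at least order $(N/\cA)^{1/4}$ when $\cA\le N$. For spin 1/2, two currents with identical one-time statistics under independent sampling can have optimal exponents $1$ and $3/4$. It remains to find efficient ways of selecting such ensembles, and to determine the corresponding rates for joint distributions of several coordinates.

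\section*{Data availability}
This work is analytical and involves no numerical data.

\appendix
\section{Selecting paths}\label{app:select}
We use the following result of Guo, Fang and Lu \cite[Corollary 2.3]{GFL}.
\begin{quote}
Let $\mathcal K\subset\mathbb R^n$ be nonempty, bounded, open, convex and symmetric. Suppose that a probability density $f\in W^{1,1}(\mathbb R^n)$ vanishes outside $\mathcal K$ and satisfies $\int|\partial_uf|\le|u|$ for all $u$. Then any finite family of vectors of length at most $1/3$ has a signed sum in $\mathcal K$.
\end{quote}
The statement is invariant under linear changes of coordinates, so $|\cdot|$ may be any Euclidean norm. Let $\mathcal I=\int\nabla f\nabla f^{\mathsf T}/f$ be the Fisher information matrix. By Cauchy--Schwarz, $|u|=(u^{\mathsf T}\mathcal Iu)^{1/2}$ is an admissible choice.

The next lemma is a column-wise version of the entropy condition of Spencer \cite{Spencer} and Lovett and Meka \cite{LM}. Cosine-squared densities were used in this context by Smirnov and Vershynin \cite{SV}. Akbas and Sra \cite{AS} combined the signing theorem with the Fisher information of a barrier density.

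\begin{lemma}\label{lem:sign}
Let $a_1,\dots,a_m\in\mathbb R^n$ be nonzero and let $b_1,\dots,b_m>0$. Suppose that, for each $j$,
\begin{equation}
\sum_i\frac{a_{ij}^2}{b_i^2}\exp\Big(-\frac{b_i^2}{2\|a_i\|_2^2}\Big)\le1 .
\label{eq:col}
\end{equation}
Then some $\varepsilon\in\{\pm1\}^n$ satisfies $|a_i\cdot\varepsilon|\le15b_i$ for all $i$.
\end{lemma}
\begin{proof}
Append the coordinate vectors $e_j$ as further rows, each with $b=100$. The sums in Eq.~\eqref{eq:col} stay below $1.001$, and $\mathcal K=\{x:|a_i\cdot x|<2b_i\ \forall i\}$ is now bounded.

Let $w(z)$ equal $1$ for $|z|\le1$, $\cos^2[\pi(|z|-1)/2]$ for $1\le|z|\le2$, and $0$ otherwise. It is even and log-concave, and it has a Lipschitz derivative. With $\phi=-\log w$, we have $w\phi''=(\pi^2/2)\one\{1<|z|<2\}$ almost everywhere on $(-2,2)$. Define the density
\[
f(x)\propto e^{-\|x\|_2^2/2}\prod_iw(z_i),\qquad z_i=a_i\cdot x/b_i .
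\]
It has compact support and a Lipschitz gradient, so $\int\partial_j^2f=0$. Therefore
\[
\mathcal I_{jj}=-\int_{\mathcal K}f\,\partial_j^2\log f=1+\sum_i\frac{a_{ij}^2}{b_i^2}\,\E_f\phi''(z_i).
\]
Put $\kappa=b_i^2/\|a_i\|_2^2$. Under $f$, the variable $z_i$ has density proportional to $w(z)e^{-\kappa z^2/2}g(z)$. Here $g$ is the integral of the remaining factors over a hyperplane orthogonal to $a_i$. It is even, and it is log-concave by Pr\'ekopa's theorem \cite{Prekopa}, so it is nonincreasing on $[0,\infty)$. Consequently
\[
\E_f\phi''(z_i)\le\frac{\pi^2}2\,
\frac{\int_0^1e^{-\kappa(z+1)^2/2}g(z+1)\,dz}{\int_0^1e^{-\kappa z^2/2}g(z)\,dz}
\le\frac{\pi^2}2e^{-\kappa/2}.
\]
Thus $\mathcal I_{jj}\le6$. The signing theorem, applied to the vectors $e_j/(3\sqrt6)$, gives $|a_i\cdot\varepsilon|<6\sqrt6\,b_i<15b_i$.
\end{proof}

We pass from signs to samples by the standard method of repeated halving \cite{MWW}. Balancing the squares of the functions as well preserves the hypothesis at each stage.

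\begin{lemma}\label{lem:sample}
Let $f_1,\dots,f_m$ be measurable functions from a probability space to $[-1,1]$, with $\E f_i^2\le\sigma_i^2$. Let $b_i>0$, and suppose that at every point $\mathbf q$
\begin{equation}
\sum_i\frac{f_i(\mathbf q)^2}{b_i^2}\exp\Big(-\frac{b_i^2}{N\sigma_i^2+b_i}\Big)\le1 .
\label{eq:cond}
\end{equation}
Then there are points $\mathbf q_1,\dots,\mathbf q_N$ with $|\sum_nf_i(\mathbf q_n)-N\E f_i|\le10^4b_i$ for all $i$.
\end{lemma}
\begin{proof}
By the law of large numbers, for some $j_0$ there are $2^{j_0}N$ points on which the averages of $f_i$ and $f_i^2$ are within $b_i/N$ of their expectations. We halve this sample repeatedly, keeping these errors below $10^4b_i/N$.

Suppose that $2^jN$ points remain, with $j\ge1$, and group them into pairs $(\mathbf q,\mathbf q')$. For each $g\in\{f_i,f_i^2\}$, form a row with entries $g(\mathbf q)-g(\mathbf q')$, and discard zero rows. The squared norm of this row is at most $2^{j+1}(N\sigma_i^2+10^4b_i)$. Give it the tolerance $200\cdot2^{j/2}b_i$.

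The exponential in Eq.~\eqref{eq:col} is then at most the one in Eq.~\eqref{eq:cond}. Each squared entry is at most $2f_i(\mathbf q)^2+2f_i(\mathbf q')^2$. Hence every column sum is at most $8/(200^2\,2^j)<1$, and Lemma~\ref{lem:sign} applies.

Keep $\mathbf q$ when the sign of its pair is positive, and keep $\mathbf q'$ otherwise. The averages of $f_i$ and $f_i^2$ change by at most $3000\cdot2^{-j/2}b_i/N$. Since $1+3000\sum_{j\ge1}2^{-j/2}<10^4$, the induction continues until $N$ points remain.
\end{proof}

\section{Upper bounds}\label{app:upper}
Let $L=\lfloor\cA\rfloor+1\le2\cA$. Add a positive constant to $\lambda$ so that its integral equals $L$, and use $\int_0^t\lambda$ as the time variable. Time now runs over $[0,L]$, and Eq.~\eqref{eq:osc} becomes
\begin{equation}
\E\big[(\osc_Ih(U))^2\big]\le|I|^2\int_0^1h'^2 .
\label{eq:osc2}
\end{equation}

For a dyadic number $\eta\le1$ and an integer $\mu$, let $r_\mu$ be the ramp that equals $1$ up to $\mu\eta$, equals $0$ from $(\mu+1)\eta$ on, and is linear in between. If $F_t(a)\in[\mu\eta,(\mu+1)\eta]$, then
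\begin{equation}
r_{\mu-1}(U_t)\le\one\{X_t\le a\}\le r_{\mu+1}(U_t),
\label{eq:sand}
\end{equation}
and both ramps have expectation within $2\eta$ of $F_t(a)$.

\subsection{Proof of the upper bound in Theorem~\ref{thm:iid}}
Divide time into intervals $I$ of length $\eta$. By Eq.~\eqref{eq:sand}, each indicator $\one\{X_t\le a\}$ lies in one of the $L/\eta^2$ brackets
\[
\big[\min_Ir_{\mu-1}(U),\ \max_Ir_{\mu+1}(U)\big].
\]
By Eq.~\eqref{eq:osc2}, each bracket has $L^2$ width at most $\sqrt{3\eta}+2\sqrt\eta\le4\sqrt\eta$. The number $\mathcal N(\epsilon)$ of brackets of width $\epsilon\le1$ needed is therefore at most $CL\epsilon^{-4}$. The bracketing maximal inequality for functions bounded by one \cite[Corollary 19.35]{vdV} gives
\[
\sqrt N\,\E\,\cD\le C\int_0^1\sqrt{1+\log\mathcal N(\epsilon)}\,d\epsilon\le C\sqrt{\log(eL)} .
\]
Also $\cD\le1$, which completes the proof.

\subsection{Proof of Theorem~\ref{thm:opt}(a)}
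The case $N=1$ is trivial. If $L>N^2$, then $\log(eL)\le2\log(eL/N)$, and Theorem~\ref{thm:iid} gives
\[
\E\big[\cD+\text{fraction of points outside }G\big]\le CR(N,L).
\]
Fix a sample that meets this bound, and replace its points outside $G$ by a point of $G$. Since $R(N,L)\le CR(N,\cA)$, this settles the case. From now on, $N\ge2$ and $L\le N^2$. Put
\[
K=\lceil\log_2N\rceil,\qquad D=NR(N,L)\ge N^{1/4}.
\]

\emph{Step 1: test functions.} Let $h_{0,0}(u)=u$. For $1\le k\le K$ and $0\le\mu<2^{k-1}$, let $h_{k,\mu}$ be the symmetric tent of height one on $[\mu2^{1-k},(\mu+1)2^{1-k}]$. Then
\[
\int_0^1h_{k,\mu}^2\le2^{-k},\qquad\int_0^1h_{k,\mu}'^2\le2^{k+1},
\]
and for each $k$ at most one $h_{k,\mu}$ is nonzero at any point. For $0\le k\le K$ and $k\le l\le2K$, define the family $(k,l)$ of functions of the trajectory by
\[
\begin{aligned}
l=k:&\quad h_{k,\mu}(U_t),&&t\in2^{-k}\mathbb Z\cap[0,L),\\
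l>k:&\quad h_{k,\mu}(U_{t+2^{-l}})-h_{k,\mu}(U_t),&&t\in2^{1-l}\mathbb Z\cap[0,L),
\end{aligned}
\]
with $\mu$ ranging over all its values. These functions satisfy
\begin{equation}
\E f^2\le2^{k+1-2l},\qquad\sum_{f\in(k,l)}f(\mathbf q)^2\le L2^l\quad\text{for every }\mathbf q .
\label{eq:fam}
\end{equation}
The first bound follows from the uniformity of $U_t$ if $l=k$, and from Eq.~\eqref{eq:osc2} if $l>k$. The second holds because at most one function (if $l=k$) or two (if $l>k$) are nonzero for each $t$. It does not depend on the speed of the path, so fast passages near a node need no separate treatment.

We add a remainder family. It consists of $\one_{G^c}$ and of all $\osc_Ih_{k,\mu}(U)$, where $I$ runs over the closed dyadic intervals of length $2^{-2K}$. It has at most $9N^5$ members. The oscillations have second moment at most $2^{1-3K}\le N^{-2}$. Thus every member has $\E f\le1/N$ and $\E f^2\le1/N$.

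\emph{Step 2: tolerances.} For a large absolute constant $B\ge12$, give the family $(k,l)$ the tolerance
\[
b_{kl}=B\big(Dg_{kl}+\log2N\big),
\]
where the $g_{kl}>0$ are chosen below. Give the remainder family the tolerance $B\log2N$.

To check Eq.~\eqref{eq:cond}, use $e^{-b^2/(v+b)}\le e^{-b^2/(2v)}+e^{-b/2}$. For the remainder family, $v=1\le b$ and the second term alone is an upper bound. The sum of $f(\mathbf q)^2$ over all families is at most $25N^5$. The terms $e^{-b/2}$ therefore contribute at most $25N^5(2N)^{-B/2}<1/2$. By Eq.~\eqref{eq:fam}, it remains to show that $\sum_{k,l}\tau_{kl}\le1/2$, where
\[
\tau_{kl}=\frac{L2^l}{B^2D^2g_{kl}^2}\exp\Big(-\frac{B^2D^2g_{kl}^2}{4N2^{k-2l}}\Big).
\]

Suppose first that $L\le N$. With $p=\frac12\log_2(N/L)$, we have $D^2=L2^p=N2^{-p}$. Put $\alpha=k-p$, $\beta=l-p$ and $s=|\alpha|+|\beta|$, and choose $g_{kl}=2^{-s/16}$. Then
\[
\tau_{kl}=B^{-2}\,2^{\beta+s/8}\exp\big(-\tfrac14B^2\,2^{2\beta-\alpha-s/8}\big).
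\]
We claim that $\min\{\beta,\alpha-2\beta\}\le-s/4$. Recall that $\alpha\le\beta$. If $\beta>0$, then $\alpha-2\beta\le-s/2$. If $\beta\le0$ and $|\alpha|\le3|\beta|$, then $\beta\le-s/4$. If $\beta\le0$ and $|\alpha|>3|\beta|$, then $\alpha-2\beta=2|\beta|-|\alpha|\le-s/4$. The claim gives
\[
\tau_{kl}\le B^{-2}\big[2^{-s/8}+2^{9s/8}\exp(-2^{s/8})\big].
\]
The pairs $(\alpha,\beta)$ lie in a translate of $\mathbb Z^2$. Hence $\sum\tau_{kl}\le C/B^2$ and $\sum g_{kl}\le C$.

Suppose next that $N<L\le N^2$. Put $\gamma=\log(eL/N)>1$, so that $D^2=N\gamma$, and choose $g_{kl}=2^{-l/4}$. Since $k\le l$,
\[
\tau_{kl}\le B^{-2}\,2^{3l/2}\exp\big(\gamma-\tfrac14B^2\gamma2^{l/2}\big)\le B^{-2}\,2^{3l/2}\exp(-3\cdot2^{l/2}).
\]
There are at most $l+1$ values of $k$ for each $l$. Again $\sum\tau_{kl}\le C/B^2$ and $\sum g_{kl}\le C$. In both cases, a sufficiently large $B$ ensures Eq.~\eqref{eq:cond}.

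\emph{Step 3: reconstruction.} Take the points supplied by Lemma~\ref{lem:sample}, and write $\mathcal E(f)=\sum_nf(\mathbf q_n)-N\E f$. For $t<L$, let $t_l$ be $t$ rounded down to $2^{-l}\mathbb Z$. For $h=h_{k,\mu}$,
\[
h(U_t)=h(U_{t_k})+\sum_{l=k+1}^{2K}\big[h(U_{t_l})-h(U_{t_{l-1}})\big]+\big[h(U_t)-h(U_{t_{2K}})\big].
\]
The first term belongs to the family $(k,k)$. The $l$th summand is zero or belongs to the family $(k,l)$. The last term is bounded in modulus by a remainder function $f$, so its error is at most $|\mathcal E(f)|+2N\E f\le C\log2N$. Thus
\[
|\mathcal E(h_{k,\mu}(U_t))|\le C\sum_lb_{kl}+C\log2N ,
\]
and this extends to $t=L$ by continuity.

Now take $\eta=2^{-K}$ and expand a ramp on $[0,1]$ by successive linear interpolation on dyadic grids. At each level the ramp is nonconstant on at most one dyadic interval. It is therefore a constant plus at most one $h_{k,\mu}$ for each $k$, with coefficients of modulus at most one. Equation~\eqref{eq:sand} then gives
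\[
N\cD\le2+C\sum_{k,l}b_{kl}+C\log^22N\le C\big(D+\log^32N\big)\le CD .
\]
Finally, at most $1+10^4B\log2N\le CD$ of the points lie outside $G$. Replacing them by a point of $G$ changes $N\cD$ by at most $CD$. Hence $\cD\le CR(N,L)\le CR(N,\cA)$. \qed

\section{Lower bounds from parallel channels}\label{app:lower}
\subsection{The system}
Set $\hbar=M=1$. Divide the strip $0<y<m$ by hard walls into $m$ channels $i-1<y<i$. Given smooth functions $c_i(t)$ with $c_i(0)=0$, take in channel $i$
\begin{align}
V&=\tfrac18(x-c_i)^2-\ddot c_i\,(x-c_i),\\
\psi&=\sqrt{2/m}\,\sin(\pi y)\,(2\pi)^{-1/4}e^{-(x-c_i)^2/4}\,e^{i\dot c_i(x-c_i)+i\theta_i},
\end{align}
with $\dot\theta_i=\dot c_i^2/2-1/4-\pi^2/2$. Substitution shows that $\psi$ solves the Schr\"odinger equation. The trajectories have constant $y$ and $X_t=\xi+c_i(t)$. Under the Born measure, $\xi$ is standard normal and $i$ is uniform and independent of $\xi$.

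In channel $i$, the momentum $p_x$ is normal with mean $\dot c_i$ and variance $1/4$. If all $|\dot c_i|\le1$, then $\langle p_x^4\rangle\le1+\frac32+\frac3{16}$ and $\lambda\le2$.

Given $\delta>0$ and a set $S\subset\{\pm1\}^m$, let the vector $(c_i)$ stop at $\delta s$ and at $-\delta s$ for each $s\in S$ in turn. Each leg can be traversed smoothly in time $4\delta$ with $|\dot c_i|\le1$. The action is then at most
\begin{equation}
16\,\delta\,|S| .
\label{eq:cost}
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:iid}}
Take $k=\lfloor2\cA\rfloor\ge2$ and $\delta=1/32$. Label $m=2^k$ channels by $\sigma\in\{\pm1\}^k$, and let the $j$th of $k$ sign vectors have entry $\sigma_j$ in channel $\sigma$. By Eq.~\eqref{eq:cost}, the action is at most $\cA$. At every stop, $F_t(0)=1/2$.

Condition on the $\xi_n$, and let $N'$ of them lie in $(-\delta,\delta)$. At the $k$ stops $+\delta s$, the numbers of points with $X\le0$ equal a common constant plus independent $\mathrm{Bin}(N',1/2)$ variables. Their range is at most $2N\cD$. By the standard estimate for maxima of binomial variables, its expectation is at least $c\min\{N',\sqrt{N'\log k}\}$. The Paley--Zygmund inequality gives $\Prob(N'\ge cN)\ge c$, and the bound follows. \qed

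\subsection{Proof of Theorem~\ref{thm:opt}(b)}
The argument adapts the sign-matrix lower bounds of discrepancy theory \cite{Spencer}. We first recall a known fact (cf.\ Ref.~\cite{Schechtman}). For each $r\ge1$ there are $u_1,\dots,u_{256r}\in\{\pm1\}^r$ such that
\begin{equation}
\frac1{256r}\sum_j|u_j\cdot z|\ge\tfrac14\|z\|_2\qquad\text{for all }z\in\mathbb R^r .
\label{eq:kashin}
\end{equation}
Indeed, choose the $u_j$ independently and uniformly. For a unit vector $z$, the left side has mean at least $1/\sqrt3$ by Khintchine's inequality. By symmetrization and contraction \cite{LT}, its largest deviation from the mean over unit vectors has expectation at most $4\,\E\|\sum_ju_j\|_2/(256r)\le1/4$. Since $1/\sqrt3-1/4>1/4$, a suitable choice exists.

Let $r,k,Q$ be positive integers with $rkQ\ge2N$. Put $m=rk$ and $\delta=1/Q$, and let
\[
S=\big\{(\varepsilon_1u_j,\dots,\varepsilon_ku_j):\ \varepsilon\in\{\pm1\}^k,\ 1\le j\le256r\big\}.
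\]
Split any $\Delta\in\mathbb R^m$ into $k$ blocks $\Delta^{(b)}$ of length $r$. Maximizing over $\varepsilon$ and averaging over $j$, Eq.~\eqref{eq:kashin} gives
\begin{equation}
\max_{s\in S}s\cdot\Delta\ge\frac14\sum_b\|\Delta^{(b)}\|_2\ge\frac{\|\Delta\|_1}{4\sqrt r}.
\label{eq:signs}
\end{equation}

Now take any weighted ensemble. Divide $(-1,1]$ into $Q$ windows of length $2\delta$. One window $(a-\delta,a+\delta]$ contains at most $N/Q\le m/2$ of the $\xi_n$. Let $\Delta_i$ be the ensemble weight minus the Born probability of this window in channel $i$. At least $m/2$ channels have no point in the window. The normal density exceeds $0.24$ on $[-1,1]$, so each of these channels has $|\Delta_i|\ge0.48\,\delta/m$. Hence $\|\Delta\|_1\ge\delta/5$.

The signed errors at the threshold $a$, at the two stops $-\delta s$ and $+\delta s$, differ by exactly $s\cdot\Delta$. Equations~\eqref{eq:signs} and~\eqref{eq:cost} therefore give
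\begin{equation}
\cD\ge\frac1{40\,Q\sqrt r},\qquad\text{with action at most }\ \frac{2^{12}\,r\,2^k}{Q}.
\label{eq:low}
\end{equation}

For $\cA\le N$, choose
\[
k=1,\qquad r=\big\lceil\sqrt{\cA N}\big\rceil,\qquad Q=\big\lceil2^{14}\sqrt{N/\cA}\big\rceil .
\]
Then $rkQ\ge2N$, the action is at most $\cA$, and $\cD\ge c\cA^{1/4}N^{-3/4}$.

For $\cA\ge N$, choose
\[
k=\min\{N,\,1+\lfloor\log_2(\cA/N)\rfloor\},\qquad r=\lceil2N/k\rceil\le3N/k,\qquad Q=2^{15}.
\]
Again $rkQ\ge2N$. Since $2^k\le2\cA/N$, the action is at most $3\cA/4$. Equation~\eqref{eq:low} gives $\cD\ge c\sqrt{k/N}\ge cR(N,\cA)$. \qed

\section{Lower bound for the Pauli current}\label{app:spin}
The following is a Gaussian, weighted form of the half-plane lower bound \cite{Beck,Alexander}. Choose the unit of length so that $z=(x_0,y_0)$ is standard normal in the plane. Let $\nu$ be the weighted empirical measure of the points $z_n$ minus this Gaussian measure. With $e_\theta=(\cos\theta,-\sin\theta)$, Eq.~\eqref{eq:rot} and $T\ge\pi/\omega$ imply
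\begin{equation}
|\nu\{z\cdot e_\theta\le a\}|\le\cD\qquad(0\le\theta\le\pi,\ a\in\mathbb R).
\label{eq:half}
\end{equation}

Divide the unit square into $Q^2$ open cells, with $Q=\lceil\sqrt{2N}\rceil$. At least half of the cells contain no $z_n$. Fix a nonzero smooth function $\chi\ge0$ with compact support in the open unit square. Let $\Gamma$ be the sum of copies of $\chi$, of unchanged height, rescaled to the empty cells. Then $|\int\Gamma\,d\nu|\ge c$. The Sobolev $H^s$ norms of $\Gamma$, $z_1\Gamma$ and $z_2\Gamma$ are at most $CQ^s$ for $s=1,2$, and hence for $s=3/2$ by interpolation.

Fourier inversion in polar coordinates gives
\[
\Gamma(z)=\int_0^\pi g_\theta(z\cdot e_\theta)\,d\theta,\qquad
g_\theta(a)=\frac1{4\pi^2}\int_{\mathbb R}|k|\,\hat\Gamma(ke_\theta)\,e^{ika}\,dk .
\]
By Plancherel's theorem,
\[
\int_0^\pi\!\!\int(1+a^2)|g_\theta'(a)|^2\,da\,d\theta
\le C\int\Big[(|\zeta|+|\zeta|^3)|\hat\Gamma|^2+|\zeta|^3|\nabla\hat\Gamma|^2\Big]d^2\zeta\le CQ^3 .
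\]
The Cauchy--Schwarz inequality then yields $\int_0^\pi\!\int|g_\theta'|\,da\,d\theta\le CQ^{3/2}$. Writing $g_\theta(b)=-\int_b^\infty g_\theta'$ and using Eq.~\eqref{eq:half}, we obtain
\[
c\le\Big|\int\Gamma\,d\nu\Big|
=\Big|\int_0^\pi\!\!\int g_\theta'(a)\,\nu\{z\cdot e_\theta\le a\}\,da\,d\theta\Big|
\le CN^{3/4}\,\cD .
\]
This completes the proof of Theorem~\ref{thm:spin}. \qed

\begin{thebibliography}{99}
\bibitem{Bohm} D. Bohm, Phys. Rev. \textbf{85}, 166 (1952).
\bibitem{Holland} P. R. Holland, \emph{The Quantum Theory of Motion} (Cambridge University Press, 1993).
\bibitem{DGZ} D. D\"urr, S. Goldstein, and N. Zangh\`i, J. Stat. Phys. \textbf{67}, 843 (1992).
\bibitem{CuiCao} B. Cui and Y. Cao, Finite-sample deviations and convergence in the statistics of Bohmian trajectory ensembles, arXiv:2511.06217.
\bibitem{Tzemos} A. C. Tzemos and G. Contopoulos, Dynamics of quantum observables and Born's rule in Bohmian quantum mechanics, arXiv:2403.01836.
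\bibitem{Brandt} S. Brandt, H. D. Dahmen, E. Gjonaj, and T. Stroh, Quantile motion and tunneling, arXiv:quant-ph/9809053.
\bibitem{Coffey} T. M. Coffey, R. E. Wyatt, and W. C. Schieve, Monte Carlo generation of Bohmian trajectories, arXiv:0807.0209.
\bibitem{LasserLubich} C. Lasser and C. Lubich, Acta Numerica \textbf{29}, 229 (2020).
\bibitem{Beck} J. Beck, Invent. Math. \textbf{74}, 477 (1983).
\bibitem{Alexander} R. Alexander, Combinatorica \textbf{10}, 115 (1990).
\bibitem{Matousek} J. Matou\v{s}ek, Discrete Comput. Geom. \textbf{13}, 593 (1995).
\bibitem{DeCarufel} J.-L. De Carufel, M. Katz, M. Korman, A. van Renssen, M. Roeloffzen, and S. Smorodinsky, On interference among moving sensors and related problems, arXiv:1507.02130.
\bibitem{GFL} S. Guo, E. X. Fang, and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189.
\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979.
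\bibitem{Colijn} C. Colijn and E. R. Vrscay, Phys. Lett. A \textbf{300}, 334 (2002).
\bibitem{HollandPhil} P. Holland and C. Philippidis, Phys. Rev. A \textbf{67}, 062105 (2003).
\bibitem{Berndl} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, and N. Zangh\`i, Commun. Math. Phys. \textbf{173}, 647 (1995).
\bibitem{TT} S. Teufel and R. Tumulka, Commun. Math. Phys. \textbf{258}, 349 (2005).
\bibitem{Cesa} A. Cesa, J. Martin, and W. Struyve, J. Phys. A \textbf{49}, 395301 (2016).
\bibitem{Das} S. Das, M. N\"oth, and D. D\"urr, Phys. Rev. A \textbf{99}, 052124 (2019).
\bibitem{Spencer} J. Spencer, Trans. Amer. Math. Soc. \textbf{289}, 679 (1985).
\bibitem{LM} S. Lovett and R. Meka, SIAM J. Comput. \textbf{44}, 1573 (2015).
\bibitem{SV} G. Smirnov and R. Vershynin, Discrepancy and Fisher information, arXiv:2605.13107.
\bibitem{AS} E. Akbas and S. Sra, Boolean small-ball inequalities for discrepancy theory, arXiv:2609.20785.
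\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{MWW} J. Matou\v{s}ek, E. Welzl, and L. Wernisch, Combinatorica \textbf{13}, 455 (1993).
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics} (Cambridge University Press, 1998).
\bibitem{Schechtman} G. Schechtman, Israel J. Math. \textbf{139}, 337 (2004).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces} (Springer, 1991), Lemma 6.3 and Theorem 4.12.
\end{thebibliography}
\end{document}
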